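\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lag}{\mathrm{Lag}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{\bf A Short Proof of the Maslov Index Formula for the Jumps of Sturm--Liouville Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Liu, Wu and Zhu proved that the jump of the $j$-th Sturm--Liouville eigenvalue along a path of boundary conditions is a Maslov index. We give a short proof which needs no eigenvalue estimates and no perturbation theory of operators. In a chart determined by the Dirichlet-to-Neumann matrix, the eigenvalue counting function and the Maslov index are both given, up to constants, by the number of positive eigenvalues of one Hermitian matrix. We also recover the range of the $j$-th eigenvalue on each layer and the limit of the monodromy graph at $-\infty$.
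\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 34B24, 34L15, 53D12.

\bigskip
\noindent{\bf Key Words.} Sturm--Liouville problem, Maslov index, counting function, Dirichlet-to-Neumann matrix.

\section{Introduction}

This paper concerns the eigenvalues of the system
\begin{equation}\label{SL}
\cA x:=-\frac{d}{dt}(P\dot x+Qx)+Q^T\dot x+Rx=\lambda Dx,\qquad x:[0,T]\to\C^n.
\end{equation}
The coefficients are real $n\times n$ matrix functions, with $P,Q$ of class $H^1$ and $R,D$ continuous. At every $t$, the matrices $P,R,D$ are symmetric and $P,D$ are positive definite. For $x\in H^2$ put $y=P\dot x+Qx$ and
$$
\Gamma_1x=(-y(0),y(T)),\qquad \Gamma_0x=(x(0),x(T)),\qquad \Gamma x=(\Gamma_1x,\Gamma_0x).
$$
The map $\Gamma:H^2\to\C^{2n}\oplus\C^{2n}$ is onto, since $x$ and $\dot x$ can be prescribed at both ends. Let $\Lag$ be the space of Lagrangian subspaces of $\C^{2n}\oplus\C^{2n}$, that is, of $2n$-dimensional subspaces on which
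$$
\omega\big((v,u),(v',u')\big)=\langle v,u'\rangle-\langle u,v'\rangle
$$
vanishes. The self-adjoint boundary conditions are the conditions $\Gamma x\in\Lambda$ with $\Lambda\in\Lag$. The Dirichlet condition $\Lambda_D=\C^{2n}\oplus\{0\}$ divides $\Lag$ into the layers
$$
\Sigma_r=\{\Lambda\in\Lag:\dim(\Lambda\cap\Lambda_D)=r\},\qquad 0\le r\le 2n.
$$

Give $L^2([0,T],\C^n)$ the inner product $(x,\xi)=\int_0^T\langle Dx,\xi\rangle\,dt$, and let $\cA_\Lambda$ be the operator $D^{-1}\cA$ with domain $E_\Lambda=\{x\in H^2:\Gamma x\in\Lambda\}$. It is classical (see \cite{We}) that, for each fixed $\Lambda$, this operator is self-adjoint and has an orthonormal basis of eigenfunctions, with eigenvalues
$$
\lambda_1(\Lambda)\le\lambda_2(\Lambda)\le\cdots\to+\infty .
$$
This is the only result of spectral theory that we assume. For $j\le0$, the symbol $\lambda_j(\Lambda)$ stands for $-\infty$.

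The discontinuities of $\lambda_j$ on $\Lag$ were determined by Kong, Wu and Zettl \cite{KWZ} for $n=1$, and by Hu, Liu, Wu and Zhu \cite{HLWZ1} for $n\ge2$. In \cite{HLWZ2} the latter authors expressed the jumps through the Maslov index $\mu$, whose definition is recalled in Section 2. Their main theorem is the following.

\begin{thm}[{\cite[Theorem 1.1]{HLWZ2}}]\label{jump}
Let $\Lambda_s$, $s\in[-\epsilon,\epsilon]$, be a continuous path in $\Lag$ such that $\dim(\Lambda_s\cap\Lambda_D)$ is constant on each of $[-\epsilon,0)$ and $(0,\epsilon]$. Put
$$
k_-=-\mu(\Lambda_D,\Lambda_s,s\in[-\epsilon,0]),\qquad k_+=\mu(\Lambda_D,\Lambda_s,s\in[0,\epsilon]).
$$
For every $j\ge1$, the function $s\mapsto\lambda_j(\Lambda_s)$ is continuous away from $s=0$, and
$$
\lim_{s\to0^-}\lambda_j(\Lambda_s)=\lambda_{j-k_-}(\Lambda_0),\qquad
\lim_{s\to0^+}\lambda_j(\Lambda_s)=\lambda_{j-k_+}(\Lambda_0).
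$$
\end{thm}

The proof in \cite{HLWZ2} describes $\Lambda_s$ by a Hermitian matrix whose size depends on the layer and which may blow up as $s\to0$. It finds the eigenvalues of this matrix that tend to $+\infty$, passes to $\lambda_j$ by uniform upper and lower min-max estimates, and identifies the finite limits by perturbation theory.

We avoid all three steps by choosing other coordinates. Fix a real $\lambda$ which is an eigenvalue neither for $\Lambda_0$ nor for $\Lambda_D$. Every $\Lambda$ near $\Lambda_0$, whatever its layer, is then described by a $2n\times2n$ Hermitian matrix $B$ that depends continuously on $\Lambda$. Up to additive constants, the number of positive eigenvalues of $B$ is both the Maslov index (Lemma \ref{chart}) and the number of eigenvalues of $\cA_\Lambda$ below $\lambda$ (Lemma \ref{count}). Continuity, the finite limits and the infinite limits follow together. The argument applies to every continuous path, with no assumption on the layers it meets (Proposition \ref{shift}).

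Both lemmas are forms of known facts, and both are proved in full below. Lemma \ref{chart} is the localization property of the Maslov index \cite{RS}, in a different endpoint convention. It is also a case of an identity of Zhou, Wu and Zhu \cite{ZWZ}. Lemma \ref{count} is a nondegenerate case of the Morse index formula of Hu, Wu and Yang \cite{HWY}, which builds on Duistermaat \cite{Du}. The splitting used to prove it is standard; for related counting formulas see \cite{DM,Fr,PW}. The closest later work is that of Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS1,BCLS2}, who compare counting functions of self-adjoint extensions by means of the Duistermaat triple index. Our contribution is the observation that the elementary nondegenerate cases, read in one chart, already give all of Theorem \ref{jump}. Neither the triple index nor spectral flow is needed.

The other two theorems of \cite{HLWZ2} also have short proofs in this setting. Write $\delta_j=\lambda_j(\Lambda_D)$.

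\begin{thm}[{\cite[Theorem 1.2]{HLWZ2}}]\label{range}
For $j\ge1$ and $0\le r\le2n$,
\begin{equation}\label{rangeformula}
\lambda_j(\Sigma_r)=[\delta_{j-2n+r},\,\delta_j]\cap(\delta_{j-2n},\,\delta_{j+r}).
\end{equation}
\end{thm}

Formula \eqref{rangeformula} combines the six cases listed in \cite{HLWZ2}. Let $c_2$ be the number of $i>j$ with $\delta_i=\delta_j$. For $j>2n-r$, let $b_1$ be the number of $i<j-2n+r$ with $\delta_i=\delta_{j-2n+r}$. Intersecting with the open interval removes the right endpoint exactly when $r\le c_2$. It removes the left endpoint exactly when $j\le 2n-r$ or $r\le b_1$.

For $\lambda\in\R$, let
$$
C_\lambda=\{\Gamma x: x\text{ solves \eqref{SL}}\}.
$$
This is the graph of the monodromy matrix $(y(0),x(0))\mapsto(y(T),x(T))$, written in our coordinates.

\begin{thm}[{\cite[Theorem 1.7]{HLWZ2}}]\label{limit}
We have $C_\lambda\to\Lambda_D$ as $\lambda\to-\infty$. With $C_{-\infty}=\Lambda_D$ and $\epsilon>0$ sufficiently small,
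$$
\mu(\Lambda_D,C_{\tan s},s\in[-\pi/2,-\pi/2+\epsilon])=2n.
$$
\end{thm}

Section 2 computes the Maslov index in a chart, and Section 3 proves Theorem \ref{jump}. Sections 4 and 5 treat Theorems \ref{range} and \ref{limit}.

\section{Maslov index in a chart}

We first recall the standard definitions, with the conventions of \cite[Remark 2.2]{HLWZ2}; see also \cite{BZ}. A frame of $\Lambda\in\Lag$ is a pair $(X,Y)$ of $2n\times2n$ matrices with $\Lambda=\{(Xw,Yw):w\in\C^{2n}\}$. The map
$$
\cU(\Lambda)=(X+iY)(X-iY)^{-1}
$$
is a homeomorphism of $\Lag$ onto the unitary group. Its inverse sends $U$ to the subspace with frame $(U+I,-i(U-I))$. We have $\cU(\Lambda_D)=I$ and
\begin{equation}\label{intersection}
\dim(\Lambda\cap\Lambda')=\dim\ker\big(\cU(\Lambda)-\cU(\Lambda')\big).
\end{equation}
For a continuous path $\Lambda_s$, $s\in[a,b]$, write the eigenvalues of $\cU(\Lambda_s)$ as $e^{i\theta_l(s)}$ with $\theta_l$ continuous. The Maslov index is
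\begin{equation}\label{maslov}
\mu(\Lambda_D,\Lambda_s,s\in[a,b])=\sum_{l=1}^{2n}\left(\Big\lceil\frac{\theta_l(b)}{2\pi}\Big\rceil-\Big\lceil\frac{\theta_l(a)}{2\pi}\Big\rceil\right).
\end{equation}
It is clearly additive under subdivision of $[a,b]$. We also need its familiar homotopy invariance.

\begin{lem}\label{homotopy}
Let $\Lambda_{\tau,s}\in\Lag$ be continuous on $[0,1]\times[a,b]$. If each of the curves $\Lambda_{\tau,a}$ and $\Lambda_{\tau,b}$ stays in a single layer, then $\mu_\tau=\mu(\Lambda_D,\Lambda_{\tau,s},s\in[a,b])$ does not depend on $\tau$. In particular, a path inside one layer has index $0$.
\end{lem}

\begin{proof}
Let $\sigma(\Lambda)$ be the sum of the arguments of the eigenvalues of $\cU(\Lambda)$, taken in $(0,2\pi]$. It is continuous on each layer, because the eigenvalue $1$ has constant multiplicity there. If $\varphi(\tau,s)$ is a continuous argument of $\det\cU(\Lambda_{\tau,s})$, then \eqref{maslov} reads
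$$
2\pi\mu_\tau=\varphi(\tau,b)-\varphi(\tau,a)-\sigma(\Lambda_{\tau,b})+\sigma(\Lambda_{\tau,a}).
$$
So the integer $\mu_\tau$ is continuous in $\tau$. For the last assertion take $\Lambda_{\tau,s}=\Lambda_{a+\tau(s-a)}$.
\end{proof}

For a Hermitian $2n\times2n$ matrix $M$, put
$$
G_M=\{(Mu,u):u\in\C^{2n}\},\qquad \cO_M=\{\Lambda\in\Lag:\Lambda\cap G_M=\{0\}\}.
$$
A subspace with frame $(X,Y)$ lies in $\cO_M$ exactly when $X-MY$ is invertible. Hence $\cO_M$ is open, and
$$
B=B_M(\Lambda):=Y(X-MY)^{-1}
$$
is independent of the frame and continuous on $\cO_M$. Multiplying the frame on the right by $(X-MY)^{-1}$ gives
\begin{equation}\label{param}
\Lambda=\{(w+MBw,\,Bw):w\in\C^{2n}\}.
\end{equation}
On two vectors of this form, $\omega$ takes the value $\langle w,Bw'\rangle-\langle Bw,w'\rangle$. So a subspace of the form \eqref{param} is Lagrangian if and only if $B$ is Hermitian. Moreover,
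\begin{equation}\label{kernel}
\dim(\Lambda\cap\Lambda_D)=\dim\ker B,
\end{equation}
and $\Lambda_D$ is the point $B=0$ of $\cO_M$. Let $n_+(B)$ denote the number of positive eigenvalues of $B$.

\begin{lem}\label{chart}
If $\Lambda_s$, $s\in[a,b]$, is a continuous path in $\cO_M$ and $B(s)=B_M(\Lambda_s)$, then
$$
\mu(\Lambda_D,\Lambda_s,s\in[a,b])=n_+(B(b))-n_+(B(a)).
$$
\end{lem}

\begin{proof}
By \eqref{kernel}, the layer of the Lagrangian subspace with frame $(I+\tau MB(s),B(s))$ does not depend on $\tau\in[0,1]$. By Lemma \ref{homotopy}, we may compute the index at $\tau=0$. There the unitary matrix is $(I+iB(s))(I-iB(s))^{-1}$. Thus we can take $\theta_l=2\arctan\beta_l\in(-\pi,\pi)$, where $\beta_1\le\dots\le\beta_{2n}$ are the eigenvalues of $B(s)$. Now $\lceil\theta_l/2\pi\rceil$ equals $1$ if $\beta_l>0$ and $0$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{jump}}

For $\lambda\in\R$, let $N_\Lambda(\lambda)$ be the number of $j\ge1$ with $\lambda_j(\Lambda)<\lambda$. The Hermitian form
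$$
q_\lambda(x,\xi)=\int_0^T\big\{\langle P\dot x,\dot\xi\rangle+\langle Qx,\dot\xi\rangle+\langle\dot x,Q\xi\rangle+\langle(R-\lambda D)x,\xi\rangle\big\}\,dt
$$
is continuous on $H^1$. Integration by parts gives
\begin{equation}\label{green}
(D^{-1}\cA x-\lambda x,\xi)=q_\lambda(x,\xi)-\langle\Gamma_1x,\Gamma_0\xi\rangle,\qquad x\in H^2,\ \xi\in H^1.
\end{equation}

Suppose that $\lambda$ is not a Dirichlet eigenvalue. Then $\Gamma_0$ is injective on the $2n$-dimensional space of solutions of \eqref{SL}. So for each $u\in\C^{2n}$ there is a unique solution $h_u$ with $\Gamma_0h_u=u$. The Dirichlet-to-Neumann matrix $M=M(\lambda)$ is defined by $Mu=\Gamma_1h_u$. By \eqref{green},
\begin{equation}\label{dtn}
q_\lambda(h_u,h_{u'})=\langle Mu,u'\rangle,\qquad q_\lambda(h_u,\xi)=0\quad\text{for }\xi\in H_0^1.
\end{equation}
In particular, $M$ is Hermitian. Since $G_M=C_\lambda$, the chart $\cO_M$ consists of those $\Lambda$ for which $\lambda$ is not an eigenvalue of $\cA_\Lambda$.

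\begin{lem}\label{count}
If $\lambda\in\R$ is an eigenvalue of neither $\cA_\Lambda$ nor $\cA_{\Lambda_D}$, then
$$
N_\Lambda(\lambda)=N_{\Lambda_D}(\lambda)+n_+(B),\qquad\text{where }B=B_{M(\lambda)}(\Lambda).
$$
\end{lem}

\begin{proof}
The index of a Hermitian form is the supremum of the dimensions of the subspaces on which it is negative definite. Expansion in eigenfunctions shows that $N_\Lambda(\lambda)$ is the index of $((\cA_\Lambda-\lambda)x,x)$ on $E_\Lambda$.

Let $x\in E_\Lambda$. By \eqref{param}, there is a unique $w$ such that $\Gamma x=(w+Mu,u)$ with $u=Bw$. Then $\xi=x-h_u$ lies in $H^1_0$, and \eqref{green} and \eqref{dtn} give
\begin{equation}\label{split}
((\cA_\Lambda-\lambda)x,x)=q_\lambda(\xi,\xi)+\langle Mu,u\rangle-\langle w+Mu,u\rangle
=q_\lambda(\xi,\xi)-\langle w,Bw\rangle .
\end{equation}
The linear map $x\mapsto\xi\oplus w$ from $E_\Lambda$ to $H_0^1\oplus\C^{2n}$ is injective, since $x=\xi+h_{Bw}$. Its range contains $C_c^\infty((0,T),\C^n)\oplus\{0\}$, and every $w$ occurs because $\Gamma$ is onto. Hence the range is dense.

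Restricting a continuous form to a dense subspace does not change its index, since a negative definite Gram matrix stays negative definite when the vectors are moved slightly. Applying this to the right side of \eqref{split}, we get
$$
N_\Lambda(\lambda)=\ind\big(q_\lambda|_{H_0^1}\big)+n_+(B).
$$
The case $\Lambda=\Lambda_D$, where $B=0$, identifies the first term as $N_{\Lambda_D}(\lambda)$.
\end{proof}

The two lemmas show that the eigenvalues become continuous once their labels are shifted by the Maslov index.

\begin{prop}\label{shift}
Let $\Lambda_s$, $s\in[a,b]$, be any continuous path in $\Lag$, and put $k(s)=\mu(\Lambda_D,\Lambda_t,t\in[a,s])$. For every integer $m$, the function
$$
f(s)=\lambda_{m+k(s)}(\Lambda_s)
$$
is continuous from $[a,b]$ to $[-\infty,+\infty)$.
\end{prop}

\begin{proof}
Fix $s_0$, and let $\lambda\in\R$ be an eigenvalue of neither $\cA_{\Lambda_{s_0}}$ nor $\cA_{\Lambda_D}$. For $s$ near $s_0$, the path stays in the open set $\cO_{M(\lambda)}$. By Lemmas \ref{chart} and \ref{count}, $N_{\Lambda_s}(\lambda)-k(s)$ is constant near $s_0$. On the other hand,
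$$
f(s)<\lambda\iff m\le N_{\Lambda_s}(\lambda)-k(s),
$$
where both sides are true if $m+k(s)\le0$. So for $s$ near $s_0$, we have $f(s)<\lambda$ if and only if $f(s_0)<\lambda$. The admissible $\lambda$ are dense in $\R$, and therefore $f$ is continuous at $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
A path inside one layer has index $0$. Hence $k(s)=k(0)+k_-$ for $s<0$, and $k(s)=k(0)+k_+$ for $s>0$. Choose a sign and apply Proposition \ref{shift} with $m=j-k(0)-k_\pm$. The continuous function $f$ equals $\lambda_j(\Lambda_s)$ for $\pm s>0$, and $f(0)=\lambda_{j-k_\pm}(\Lambda_0)$.
\end{proof}

\section{Proof of Theorem \ref{range}}

The two inclusions in \eqref{rangeformula} are Propositions \ref{bounds} and \ref{attain}.

\begin{prop}\label{bounds}
For $\Lambda\in\Sigma_r$ and $j\ge1$,
$$
\delta_{j-2n+r}\le\lambda_j(\Lambda)\le\delta_j,\qquad \delta_{j-2n}<\lambda_j(\Lambda)<\delta_{j+r}.
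$$
\end{prop}

\begin{proof}
By \eqref{kernel}, the matrix $B$ in Lemma \ref{count} has rank $2n-r$. Thus $0\le N_\Lambda(\lambda)-N_{\Lambda_D}(\lambda)\le2n-r$ for a dense set of $\lambda$, which gives the first pair of inequalities.

For the second pair we use the classical device of producing a solution with zero Cauchy data (compare \cite{Fi}). Let $\Lambda'\in\Lag$ have orthonormal eigenfunctions $\phi_1,\phi_2,\dots$. Then
$$
q_\lambda(x,x)\ge\sum_{l\ge1}\big(\lambda_l(\Lambda')-\lambda\big)\,|(x,\phi_l)|^2,\qquad x\in H_0^1.
$$
Indeed, equality holds on $C_c^\infty$ by \eqref{green}. Fatou's lemma extends the inequality to $H_0^1$, as only finitely many of the factors $\lambda_l(\Lambda')-\lambda$ are negative. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\lambda\le\lambda_i(\Lambda')$, and $x\in H_0^1$ is orthogonal to $\phi_1,\dots,\phi_{i-1}$ and satisfies $q_\lambda(x,x)\le0$, then $x\in\ker(\cA_{\Lambda'}-\lambda)$.
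\end{itemize}

Suppose that $\lambda:=\lambda_j(\Lambda)\le\delta_{j-2n}$, so that $j>2n$. In the span of the first $j$ eigenfunctions of $\cA_\Lambda$, choose $x\ne0$ which is orthogonal to the first $j-2n-1$ Dirichlet eigenfunctions and satisfies $\Gamma x=0$. This is possible because $\Gamma x$ lies in the $2n$-dimensional space $\Lambda$, so there are only $j-1$ linear conditions. By \eqref{green}, $q_\lambda(x,x)\le0$. By $(*)$ with $\Lambda'=\Lambda_D$, the function $x$ solves \eqref{SL}. Then $\Gamma x=0$ forces $x=0$, a contradiction.

Suppose that $\lambda:=\delta_{j+r}\le\lambda_j(\Lambda)$. In the span of the first $j+r$ Dirichlet eigenfunctions, choose $x\ne0$ which is orthogonal to the first $j-1$ eigenfunctions of $\cA_\Lambda$ and satisfies $\Gamma x\perp\Lambda\cap\Lambda_D$. Again $q_\lambda(x,x)\le0$. By $(*)$ with $\Lambda'=\Lambda$, the function $x$ solves \eqref{SL} and $\Gamma x\in\Lambda\cap\Lambda_D$. So $\Gamma x=0$, and we reach the same contradiction.
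\end{proof}

\begin{prop}\label{attain}
Given $\lambda\in\R$ and $0\le r\le2n$, there is one $\Lambda\in\Sigma_r$ such that $\lambda_j(\Lambda)=\lambda$ for every $j$ for which $\lambda$ belongs to the right side of \eqref{rangeformula}.
\end{prop}

\begin{proof}
Let $p=N_{\Lambda_D}(\lambda)$ and $\ell=\dim\ker(\cA_{\Lambda_D}-\lambda)$. Then $\delta_i<\lambda$ means $i\le p$, and $\delta_i\le\lambda$ means $i\le p+\ell$. So $\lambda$ belongs to the right side of \eqref{rangeformula} if and only if
\begin{equation}\label{labels}
p+\max\{0,\ell-r\}<j\le p+2n-\max\{0,r-\ell\}.
\end{equation}
There are exactly $2n-|\ell-r|$ such $j$.

By \eqref{green} and uniqueness for the initial value problem, $C_\lambda$ is Lagrangian and lies in $\Sigma_\ell$. Diagonalize $\cU(C_\lambda)$ in an orthonormal basis, and move $|\ell-r|$ of its eigenvalues on the unit circle so that $1$ has multiplicity $r$. By \eqref{intersection}, the new matrix defines $\Lambda\in\Sigma_r$ with $\dim(\Lambda\cap C_\lambda)=2n-|\ell-r|$. Thus $\lambda_j(\Lambda)=\lambda$ for $2n-|\ell-r|$ values of $j$. They satisfy \eqref{labels} by Proposition \ref{bounds}, so they are all of its solutions.
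\end{proof}

\section{Proof of Theorem \ref{limit}}

The limit in Theorem \ref{limit} is an instance of the description of the Friedrichs extension by the Weyl function at $-\infty$; see \cite{DM,BCLS1}. Here it follows from Lemma \ref{count}, applied to a Robin condition.

\begin{proof}[Proof of Theorem \ref{limit}]
Fix $c>0$, and let $\Lambda=G_{cI}$ and $\lambda<\min\{\lambda_1(\Lambda),\delta_1\}$. Both counting functions in Lemma \ref{count} vanish, so $B=(cI-M(\lambda))^{-1}$ has no positive eigenvalue. That is, $M(\lambda)>cI$. As $c$ is arbitrary, $M(\lambda)^{-1}$ is positive definite for all sufficiently negative $\lambda$ and tends to $0$ as $\lambda\to-\infty$.

The subspace $C_\lambda$ has the frame $(I,M(\lambda)^{-1})$, and hence tends to $\Lambda_D$. It is continuous in $\lambda$, because the solutions of \eqref{SL} depend continuously on the parameter. For small $\epsilon$, the path $C_{\tan s}$ lies in the chart $\cO_0$. Its coordinate $B$ is $0$ at $s=-\pi/2$ and positive definite afterwards. By Lemma \ref{chart}, its Maslov index is $2n$.
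\end{proof}

\end{document}
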